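\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.54cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\univ}{univ}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\ext}{ext}
\newcommand{\FF}{\mathbb F}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar p}

\title{Evolution of vertex-minor universality in random graphs:
the counting bound and the minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-minor universal if every graph on any $k$ of its vertices is a vertex-minor of it. We study the largest such $k$ for the random graph $\G(n,p)$. It equals the minimum degree plus one if $\log n\ll np\le c\sqrt n$, and it is asymptotic to $\sqrt{2n\log_23}$ if $\min\{p,1-p\}\gg n^{-1/2}$. The second value matches an upper bound valid for all graphs. This settles the asymptotics of the smallest $k$-vertex-minor universal graph, which has $(1+o(1))k^2/(2\log_23)$ vertices.
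\end{abstract}

\section{Introduction}

A recurring theme in the evolution of random graphs, going back to Erd\H{o}s and R\'enyi~\cite{ER}, is that a random graph acquires a property as soon as the obvious obstructions to it disappear. We show that this happens for a universality property that comes from quantum networks.

\emph{Local complementation} at a vertex $v$ of a graph $G$ complements the subgraph induced by the neighbourhood $N(v)$. The result is denoted by $G*v$, and two graphs are \emph{locally equivalent} if they are related by a sequence of such operations. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. All graphs here are labelled. We call $G$ \emph{$k$-vertex-minor universal} if, for every set $K$ of $k$ vertices, every graph on $K$ is a vertex-minor of $G$. Let $\univ(G)$ be the largest $k\le |V(G)|$ with this property. The property then holds for every smaller $k$ too.

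The notion was introduced by Claudet, Mhalla and Perdrix~\cite{CMP}, following work of Bravyi, Sharma, Szegedy and de Wolf~\cite{BSSW} on distributing entanglement. If $n$ parties share the graph state of such a graph, one qubit each, then any $k$ of them can be left with any stabilizer state, using local operations and classical communication~\cite{CCMPST}.

There are two obstructions to universality. Both are known, up to small differences in formulation~\cite{CMP}, and we include the proofs. For $Z\subseteq V(G)$, let $\Odd(Z)$ be the set of vertices having an odd number of neighbours in $Z$. Let $\delta(G)$ be the minimum degree of $G$.

\begin{prop}\label{p:upper}
Let $G$ be a graph on an $n$-element set $V$.
\begin{enumerate}[(a)]
\item $\univ(G)\le\sqrt{2n\log_23}+1$.
\item $\univ(G)\le|Z\cup\Odd(Z)|$ for every nonempty $Z\subseteq V$. In particular, $\univ(G)\le\delta(G)+1$.
\end{enumerate}
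\end{prop}

\begin{proof}
Let $A$ be the adjacency matrix of $G$ over $\FF_2$. Let $L(G)\subseteq(\FF_2^2)^V$ consist of the vectors $(x_v,(Ax)_v)_{v\in V}$ with $x\in\FF_2^V$. A direct calculation shows that $L(G*v)$ is obtained from $L(G)$ by applying $(s,t)\mapsto(s+t,t)$ at $v$ and $(s,t)\mapsto(s,s+t)$ at each neighbour of $v$. So if $G'$ is locally equivalent to $G$, then $L(G')=gL(G)$ for some $g\in GL_2(\FF_2)^V$.

For (a), record the nonzero vectors $g_v^{-1}(0,1)$, $v\in V$. If two graphs have the same record, then their spaces differ by maps $(s,t)\mapsto(s,t+c_vs)$. Such maps change only the diagonal of the adjacency matrix, so the graphs coincide. Hence at most $3^n$ graphs are locally equivalent to $G$, and $k=\univ(G)$ satisfies $2^{\binom k2}\le3^n$.

For (b), let $P=Z\cup\Odd(Z)$, which we may assume is not $V$. Take $y\in P$ and $z\notin P$, and let $H$ be the graph on $P\cup\{z\}$ whose only edge is $yz$. The space $L(G)$ has a vector with support $P$. If $H$ were a vertex-minor of $G$, then so would $L(H)$. But the coordinates at $y$ and $z$ of a vector in $L(H)$ vanish together.
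\end{proof}

We show that each obstruction is tight for $\G(n,p)$ in its own range of densities. Throughout, $\bp=\min\{p,1-p\}$, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\subsection{Dense graphs and the smallest universal graphs}

Let $f(k)$ be the least number of vertices in a $k$-vertex-minor universal graph. The first polynomial bound was $f(k)=O(k^4\log k)$~\cite{CMP}. It was improved as follows.

\begin{thm}\label{t:old}
\begin{enumerate}[(a)]
\item (Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e~\cite{CCMPST}) $f(k)\le(2+o(1))k^2$.
\item (Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP}) A.a.s.
\[
\univ(\G(n,1/2))\ge(1-o(1))\sqrt{2n\log_2(4/3)}\approx0.911\sqrt n .
\]
\end{enumerate}
\end{thm}

With Proposition~\ref{p:upper}(a), this places $f(k)/k^2$ asymptotically between $0.315$ and $1.205$. These are the best bounds known to us. Our first result closes the gap.

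\begin{thm}\label{t:dense}
\begin{enumerate}[(a)]
\item If $\bp\sqrt n\to\infty$, then a.a.s.\ $\univ(\G(n,p))\sim\sqrt{2n\log_23}\approx1.780\sqrt n$.
\item A.a.s.\ $\univ(\G(n,1/2))=\sqrt{2n\log_23}+O\big(n^{1/4}\sqrt{\log n}\big)$.
\end{enumerate}
\end{thm}

Part (b) and Proposition~\ref{p:upper}(a) give the following at once.

\begin{cor}
$f(k)=\dfrac{k^2}{2\log_23}+O\big(k^{3/2}\sqrt{\log k}\big)$.
\end{cor}

The proof of Theorem~\ref{t:dense} is given in Section~\ref{s:dense}.

\subsection{Sparse graphs}

It was conjectured in~\cite{AFFMP} that a.a.s.\ $\univ(\G(n,p))=\Omega(\bp\sqrt n)$ whenever $\bp\sqrt n\to\infty$. This has been confirmed; see Chao and Xu~\cite{CX}. Theorem~\ref{t:dense}(a) shows that the factor $\bp$ can be removed throughout that range. For smaller $p$ we obtain an exact answer.

\begin{thm}\label{t:sparse}
There is an absolute constant $c>0$ such that if $np/\log n\to\infty$ and $np\le c\sqrt n$, then a.a.s.\ $G=\G(n,p)$ satisfies $\univ(G)=\delta(G)+1$.
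\end{thm}

We also determine the order of magnitude across the transition, and for $p$ close to $1$.

\begin{thm}\label{t:order}
If $n\bp/\log n\to\infty$, then a.a.s.\ $\univ(\G(n,p))=\Theta(\min\{n\bp,\sqrt n\})$.
\end{thm}

\begin{remark}
If $np/\sqrt n$ tends to a constant larger than $c$, we obtain only the order of magnitude. We expect the answer to be asymptotic to $\min\{np,\sqrt{2n\log_23}\}$ there as well, but we have not proved this.
\end{remark}

Theorem~\ref{t:order} is proved in Section~\ref{s:dense}, and Theorem~\ref{t:sparse} in Section~\ref{s:sparse}.

\subsection{Other related work}

Our method comes from the study of random representable matroids by Gao, Mausberg and Nelson~\cite{GMN}. They find a prescribed minor by contracting most of a random matrix, so that what is left splits into independent random blocks. Each block is a fresh attempt at the target. For connectivity and the critical number they use second moment arguments, in which the correlation of two subspaces is governed by the dimension of their intersection.

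We combine these two ideas. An attempt uses $2k$ fresh vertices, together with all of the roughly $3^n$ ways of eliminating the other vertices. A second moment calculation, organised by the dimension of a span, shows that the attempt very probably succeeds. Only $o(k)$ attempts are then needed to cover all $2^{\binom k2}$ targets. To treat sparse graphs, we first eliminate a large set of vertices. This turns sparse rows into rows with small bias, in the sense of Naor and Naor~\cite{NN}.

The linear algebra of local complementation is due to Bouchet~\cite{Bou}; see~\cite{BH} for its formulation through matrix pivots. Random eliminations and the second moment method are also used in~\cite{AFFMP}. That paper further conjectures that every graph with polynomially many vertices in $k$ has an edgeless vertex-minor on $k$ vertices. Our results do not settle that conjecture.

\section{Preliminary}

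All linear algebra is over $\FF_2$, and sets are identified with their indicator vectors. We write $I_D$ for the diagonal matrix with ones exactly on $D$. The \emph{pivot} on an edge $yz$ produces the graph $G*y*z*y$. It toggles every pair meeting two of the three sets $N(y)\setminus N[z]$, $N(z)\setminus N[y]$ and $N(y)\cap N(z)$, and then exchanges the labels $y$ and $z$~\cite{Oum}. Here $N[y]=N(y)\cup\{y\}$.

If $B$ is a symmetric matrix whose principal submatrix $B[Y]$ is invertible, the \emph{Schur complement} is
\[
B/Y=B[\overline Y]+B[\overline Y,Y]\,B[Y]^{-1}B[Y,\overline Y].
\]
For $Y'$ disjoint from $Y$, the matrices $(B/Y)[Y']$ and $B[Y\cup Y']$ have the same nullity. If that nullity is zero, then $(B/Y)/Y'=B/(Y\cup Y')$.

Let $G$ have vertex set $V$ and adjacency matrix $A$. A \emph{pattern} on $R\subseteq V$ is a pair $T=(Y,D)$ with $D\subseteq Y\subseteq R$. We regard it as a word of length $|R|$ over three letters, and the distance between two patterns is their Hamming distance. The \emph{nullity} of $T$ is that of $A[Y]+I_D$, and $T$ is \emph{admissible} if its nullity is zero. For admissible $T$, let $G/T$ be the graph on $V\setminus R$ whose edges are given by the off-diagonal entries of $(A+I_D)/Y$.

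\begin{lemma}\label{l:pattern}
Let $T=(Y,D)$ be a pattern on $R$.
\begin{enumerate}[(a)]
\item If $T$ has nullity $j$, then it can be made admissible by changing $D$ in $j$ places.
\end{enumerate}
Suppose now that $T$ is admissible.
\begin{enumerate}[(a),start=2]
\item $G/T$ is a vertex-minor of $G$.
\item For every pattern $T'$ of $G/T$ on a set $R'$, there is a pattern $T''$ of $G$ on $R\cup R'$ that extends $T$ and has the same nullity as $T'$. If $T'$ is admissible, then $G/T''=(G/T)/T'$.
\item For $x\subseteq V\setminus R$ there is a unique set $Z=\ext_T(x)$ with $x\subseteq Z\subseteq x\cup Y$ and $\Odd(Z)\cap Y=Z\cap D$. It depends linearly on $x$. For every $v\notin R\cup x$,
\[
|N_{G/T}(v)\cap x|\equiv|N_G(v)\cap Z|\pmod2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=A+I_D$. Every nonzero symmetric matrix has an invertible principal submatrix equal to $(1)$ or to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

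For (a), choose a maximal $Y_0\subseteq Y$ with $B[Y_0]$ invertible. Then $B[Y]/Y_0=0$, so $|Y\setminus Y_0|=j$. Changing $D$ at every element of $Y\setminus Y_0$ turns this Schur complement into the identity.

For (b), eliminate $Y$ one or two vertices at a time, using the two submatrices above. Off the diagonal, the first is a local complementation followed by a deletion, and the second is a pivot followed by two deletions. Finally delete $R\setminus Y$.

Part (c) follows from the properties of Schur complements, after adjusting $T'$ for the diagonal of $B/Y$. For (d), the defining condition says that $Z\cap Y=B[Y]^{-1}A[Y,V\setminus R]\,x$. Substituting this into the formula for $B/Y$ gives the congruence.
\end{proof}

For $\G(n,p)$ we put $\nu=\lceil3\sqrt{n/\bp}\,\rceil+1$. Note that $\nu=o(n)$ if $n\bp\to\infty$.

\begin{lemma}\label{l:nullity}
A.a.s.\ every pattern of $\G(n,p)$ has nullity at most $\nu$.
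\end{lemma}

\begin{proof}
Otherwise, the proof of Lemma~\ref{l:pattern}(a) gives an admissible pair $(Y_0,D_0)$ and a set $X$ of $\nu$ vertices outside $Y_0$, such that $(A+I_{D_0})/Y_0$ vanishes off the diagonal on $X$. There are at most $4^n$ choices of $(Y_0,D_0,X)$. Given the edges meeting $Y_0$, the condition prescribes every pair inside $X$. Its probability is therefore at most $(1-\bp)^{\binom\nu2}\le e^{-4n}$.
\end{proof}

A random vector $a$ is \emph{$\gamma$-biased} if $|\ex(-1)^{\langle a,x\rangle}|\le\gamma$ for every $x\ne0$. For linearly independent $x_1,\dots,x_m$ and any $c_1,\dots,c_m\in\FF_2$, Fourier inversion then gives
\begin{equation}\label{e:bias}
\big|\pr(\langle a,x_j\rangle=c_j\text{ for all }j)-2^{-m}\big|\le\gamma .
\end{equation}
In particular, $a$ satisfies any system of rank $m$ with probability at most $2^{-m}+\gamma$. We also need the following standard type of estimate, which is proved in the Appendix.

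\begin{lemma}\label{l:kraw}
There is an absolute constant $0<\theta<1/10$ with the following property. Let $Z\subseteq M$ satisfy $\big||Z|-|M|/2\big|\le\theta|M|$, and let $X$ be a uniformly random $j$-subset of $M$, where $1\le j\le\theta|M|$. Then $|\ex(-1)^{|X\cap Z|}|\le2^{-2000j}$.
\end{lemma}

\section{Graphs with biased rows}

Let $\Gamma$ be a random graph on a disjoint union $K\cup R\cup S$, where $|K|=k$ and $S=\{v_1,\dots,v_{2kJ}\}$. The \emph{row} of $v_i$ is its neighbourhood in $K\cup R\cup\{v_1,\dots,v_{i-1}\}$. The next proposition is the core of the paper. It needs no randomness inside $K\cup R$.

\begin{prop}\label{p:core}
Let $k,w,J$ be positive integers with $k\ge16$, $w\ge40k$ and $wJ\ge4k^2$. Let $(\F_i)$ be a filtration with the following properties.
\begin{enumerate}[(i)]
\item $\F_0$ determines $\Gamma[K\cup R]$, and also a set $\T$ of at least $2^{\binom k2+w}$ admissible patterns on $R$ with pairwise distances at least $w$.
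\item The row of $v_i$ is determined by $\F_i$, and is $2^{-w}$-biased conditional on $\F_{i-1}$.
\end{enumerate}
Then, with probability at least $1-2^{-kJ/8}$, every graph on $K$ equals $\Gamma/T$ for some admissible pattern $T$ on $R\cup S$.
\end{prop}

\begin{proof}
Put $\gamma=2^{-w}$, and divide $S$ into $J$ consecutive blocks of size $2k$. For $T\in\T$ and $v\in S$, let $b_T(v)\in\FF_2^K$ be the neighbourhood of $v$ in $K$ in the graph $\Gamma/T$. By Lemma~\ref{l:pattern}(d),
\begin{equation}\label{e:b}
\langle b_T(v),x\rangle=\langle N_\Gamma(v),\ext_T(x)\rangle\qquad(x\subseteq K).
\end{equation}
The vectors $\ext_T(x)$ form a $k$-dimensional subspace $W_T$ of $\FF_2^{K\cup R}$, which is determined by $\F_0$.

Call a block \emph{rich} if, for at least half of the $T\in\T$, the $2k$ vectors $b_T(v)$ of the block span $\FF_2^K$. Condition on everything before the block. For a fixed $T$, a union bound over $x\neq0$ in~\eqref{e:b} shows that these vectors fail to span with probability at most $2^k((1+\gamma)/2)^{2k}\le2^{1-k}$. By Markov's inequality, the block fails to be rich with probability at most $2^{2-k}\le2^{-k/2}$.

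Let $H$ be a graph on $K$. Say that a block \emph{misses} $H$ if it is rich, but no admissible pattern on $R\cup S$ that eliminates only vertices of $R$ and of this block, and deletes the rest, produces $H$.

\begin{claim}\label{c:block}
Conditional on everything before it, a block misses $H$ with probability at most $2^{-w/2}$.
\end{claim}

The probability that at least $J/2$ blocks are not rich is at most $2^{J-kJ/4}$. By the claim, the probability that some $H$ is missed by at least $J/2$ blocks is at most
\[
2^{\binom k2+J-wJ/4}\le2^{J-wJ/8}\le2^{J-kJ/4}.
\]
If neither event occurs, then every $H$ is produced by some block. Since $2^{J+1-kJ/4}\le2^{-kJ/8}$, the proposition follows.
\end{proof}

It remains to prove Claim~\ref{c:block}. All probabilities in the rest of this section are conditional on everything before the block.

\begin{proof}[Proof of Claim~\ref{c:block}]
Fix a $k$-subset $U=\{u_1,\dots,u_k\}$ of the block, listed in order of exposure. Let $B_T$ be the $k\times k$ matrix with columns $b_T(u_i)$, and let $C_T$ be the indicator that $B_T$ is invertible. If the block is rich, then one of the at most $4^k$ choices of $U$ satisfies
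\begin{equation}\label{e:many}
\sum_{T\in\T}C_T\ge\frac{|\T|}{2\cdot4^k}.
\end{equation}

Let $A^H$ be the adjacency matrix of $\Gamma[K\cup R]$, with the adjacency matrix of $H$ added to its $K\times K$ block. For each $T=(Y,D)\in\T$, Lemma~\ref{l:pattern}(a,c) gives a set $D_T\subseteq K$ such that $A^H[Y\cup K]+I_{D\cup D_T}$ is invertible. Let $P_T$ be its inverse, padded with zeros to a square matrix indexed by $K\cup R$. These choices depend only on $H$ and $\F_0$.

Let $a_i$ be the neighbourhood of $u_i$ in $K\cup R$, and let $\Gamma_{ij}\in\FF_2$ indicate whether $u_iu_j$ is an edge. Define the event
\[
\E_T=\{\Gamma_{ij}=a_i^{\top}P_Ta_j\text{ for all }j<i\}.
\]

We first check that $H$ is produced if $C_T=1$ and $\E_T$ holds. Let $\Lambda$ be the symmetric matrix on $Y\cup K\cup U$ that equals $A^H[Y\cup K]+I_{D\cup D_T}$ on $Y\cup K$, has diagonal entry $a_i^\top P_Ta_i$ at $u_i$, and agrees with $\Gamma$ elsewhere. The event $\E_T$ says that $\Lambda/(Y\cup K)=0$. Write
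\[
\Lambda/Y=\begin{pmatrix}\Delta&B_T\\B_T^\top&Q\end{pmatrix},
\]
where the blocks are indexed by $K$ and $U$. Then $\Delta$ is invertible and $Q=B_T^\top\Delta^{-1}B_T$. As $B_T$ is invertible, so is $Q$, and
\[
\Lambda/(Y\cup U)=\Delta+B_TQ^{-1}B_T^\top=0 .
\]
Off the diagonal, the left side is the sum of the adjacency matrices of $H$ and of $\Gamma/T^*$, for an admissible pattern $T^*$ that eliminates $Y\cup U$. Hence $\Gamma/T^*=H$.

Now put $\pi=2^{-\binom k2}$ and $\xi_T=C_T(\mathbf 1_{\E_T}/\pi-1)$.

\begin{claim}\label{c:cov}
We have $\ex\xi_T^2\le3/\pi$, and $\ex\xi_T\xi_{T'}\le2^{10k}\gamma$ for distinct $T,T'\in\T$.
\end{claim}

If~\eqref{e:many} holds and $H$ is not produced, then $\sum_T\xi_T=-\sum_TC_T\le-|\T|/(2\cdot4^k)$. Apply Markov's inequality to $(\sum_T\xi_T)^2$ and sum over $U$. The block misses $H$ with probability at most
\[
4^k\cdot4\cdot16^k\Big(\frac3{\pi|\T|}+2^{10k}\gamma\Big)\le2^{16k+3-w}\le2^{-w/2}.\qedhere
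\]
\end{proof}

The proof of Claim~\ref{c:cov} uses the separation of the patterns through the following fact.

\begin{claim}\label{c:rank}
If $T,T'\in\T$ are distinct, then $P_T+P_{T'}$ has rank at least $w$.
\end{claim}

\begin{proof}
For $a\in\FF_2^{K\cup R}$, put $x=P_Ta$ and $y=A^Hx+a$. If $v\in R\setminus Y$, then $x_v=0$. If $v\in D\cup D_T$, then $y_v=x_v$. For every other $v\in K\cup R$ we have $y_v=0$. Thus $(x_v,y_v)$ lies on a line $\ell_v(T)$ through the origin of $\FF_2^2$, and the three letters of a pattern give three different lines.

The linear map $a\mapsto(x_v,y_v)_v$ is injective, so it is a bijection onto $\prod_v\ell_v(T)$. If $P_Ta=P_{T'}a$, then $(x_v,y_v)\in\ell_v(T)\cap\ell_v(T')=\{0\}$ at every $v\in R$ where $T$ and $T'$ differ. This imposes at least $w$ independent conditions on $a$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:cov}]
Let $T\ne T'$, let $W=W_T+W_{T'}$, and put $r=\dim W\le2k$ and $\rho=2^{8k+1}\gamma$. Let $\omega_i$ be the restriction of the functional $\langle a_i,\cdot\rangle$ to $W$. By~\eqref{e:b}, $C_TC_{T'}$ is a function of $\omega=(\omega_1,\dots,\omega_k)$. Fix one of the $2^{rk}$ possible values of $\omega$, and let $\Omega$ be the event that $\omega$ takes this value.

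Expose the rows of $u_1,\dots,u_k$ in turn. At step $i$, the event $\Omega$ prescribes the inner products of the row with a basis of $W$. The event $\E_T$ prescribes its inner products with
\[
x_j=\{u_j\}+P_Ta_j\qquad(j<i).
\]
These $r+i-1\le3k$ vectors are determined by the past. They are linearly independent, since only $x_j$ contains $u_j$. By~\eqref{e:bias}, each of the three numbers
\begin{equation}\label{e:single}
\pr(\Omega),\qquad\pr(\Omega\cap\E_T)/\pi,\qquad\pr(\Omega\cap\E_{T'})/\pi
\end{equation}
lies between $2^{-rk}(1-\rho)^k$ and $2^{-rk}(1+\rho)^k$. In particular $\pr(\E_T)\le2\pi$, which gives $\ex\xi_T^2\le\pr(\E_T)/\pi^2+1\le3/\pi$.

Next consider $\Omega\cap\E_T\cap\E_{T'}$. At step $i$ it also prescribes the inner products with the vectors $z_j=(P_T+P_{T'})a_j$, for $j<i$. Call $j$ \emph{degenerate} if $z_j\in W+\langle z_1,\dots,z_{j-1}\rangle$. Put $m_i=r+2(i-1)\le4k$. If $s_i$ of the indices $j<i$ are degenerate, then the system at step $i$ has rank $m_i-s_i$. Given the past, it is therefore satisfied with probability at most
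\begin{equation}\label{e:nondeg}
2^{-m_i+s_i}+\gamma\le2^{-m_i}2^{s_i}(1+\rho).
\end{equation}
The space $W+\langle z_1,\dots,z_{i-1}\rangle$ has dimension at most $3k$. By Claim~\ref{c:rank}, the rows that make $i$ degenerate form a subspace of codimension at least $w-3k$. So, given the past, $i$ is degenerate with probability at most
\begin{equation}\label{e:deg}
2^{3k-w}+\gamma\le2^{-m_i}\,2^{7k+1}\gamma .
\end{equation}

Prescribe the set of degenerate indices, and let $s$ be its size. Use~\eqn{e:deg} at those indices and~\eqref{e:nondeg} at the others. Since $\sum_im_i=rk+k(k-1)$, the probability that $\Omega\cap\E_T\cap\E_{T'}$ occurs with this degenerate set is at most
\[
2^{-rk}\pi^2(2^{7k+1}\gamma)^s\,2^{sk}(1+\rho)^k=2^{-rk}\pi^2\rho^s(1+\rho)^k .
\]
Summing over all sets gives $\pr(\Omega\cap\E_T\cap\E_{T'})\le2^{-rk}\pi^2(1+\rho)^{2k}$. With~\eqref{e:single}, this yields
\[
\ex\Big[\mathbf 1_\Omega\Big(\frac{\mathbf 1_{\E_T}}\pi-1\Big)\Big(\frac{\mathbf 1_{\E_{T'}}}\pi-1\Big)\Big]
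\le2^{-rk}\big((1+\rho)^{2k}-2(1-\rho)^k+(1+\rho)^k\big)\le2^{-rk}\,8k\rho .
\]
Finally, sum over the values of $\omega$ for which $C_TC_{T'}=1$. We obtain $\ex\xi_T\xi_{T'}\le8k\rho\le2^{10k}\gamma$.
\end{proof}

\section{Dense graphs}\label{s:dense}

We now transfer Proposition~\ref{p:core} to $G=\G(n,p)$. A \emph{frame} consists of disjoint vertex sets $K,M,R,S$ and integers $w,J$, all chosen independently of $G$. With $k=|K|$, we require that $k\ge16$, $w\ge40k$, $wJ\ge4k^2$, $|S|=2kJ$, $w+\nu\le n$, and
\begin{equation}\label{e:size}
3^{|R|}\ge2^{\binom k2+w}\Big(\frac{2en}{w+\nu}\Big)^{w+\nu}.
\end{equation}

Apply Lemma~\ref{l:pattern}(a) to $(M,\emptyset)$, making all choices as a function of $G[M]$. This gives an admissible pattern $T_M=(M,D)$, where $|D|$ is the nullity of $(M,\emptyset)$. A \emph{test} is a nonempty set $Z\subseteq K\cup M\cup R\cup S$ with $\Odd(Z)\cap M=Z\cap D$. We consider two events.
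\begin{enumerate}[(R1)]
\item Every test satisfies $|1-2p|^{|Z|}\le2^{-w}$.
\item Every test satisfies $\big||Z\cap M|-|M|/2\big|\le\theta|M|$, and every vertex of $S$ has between $w/2000$ and $\theta|M|$ neighbours in $M$.
\end{enumerate}
Call the frame \emph{successful} if every graph on $K$ equals $(G/T)[K]$ for some admissible pattern $T$ on $M\cup R\cup S$.

\begin{lemma}\label{l:transfer}
Fix a frame and one of the events (R1), (R2). With probability at least $1-2^{-kJ/8}$, the following implication holds: if this event and the conclusion of Lemma~\ref{l:nullity} occur, then the frame is successful.
\end{lemma}

\begin{proof}
Let $\Gamma=(G/T_M)[K\cup R\cup S]$, and expose $G[K\cup M\cup R]$. We may assume that every pattern on $M\cup R$ has nullity at most $\nu$. By Lemma~\ref{l:pattern}(a,c), every pattern of $\Gamma$ on $R$ is then within distance $\nu$ of an admissible one.

Let $\T$ be a maximal set of admissible patterns on $R$ with pairwise distances at least $w$. The balls of radius $w+\nu$ around its members cover all $3^{|R|}$ patterns. Each ball has at most $(2en/(w+\nu))^{w+\nu}$ elements, so~\eqref{e:size} gives $|\T|\ge2^{\binom k2+w}$.

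Now expose the vertices of $S$ one at a time, each with its edges in $G$ to the vertices exposed before it. Let $v$ be the current vertex, and let $x$ be a nonempty set of earlier vertices of $\Gamma$. By Lemma~\ref{l:pattern}(d), the inner product of $x$ with the row of $v$ in $\Gamma$ is the parity of $|N_G(v)\cap Z|$, where $Z=\ext_{T_M}(x)$. This set $Z$ is a test. It consists of earlier vertices and is determined by the past.

We form a graph $\Gamma'$ from $\Gamma$ by replacing some rows with independent uniformly random rows.

In case (R1), keep the row of $v$ if all tests consisting of earlier vertices satisfy the inequality in (R1), and replace it otherwise. The parity above has bias $|1-2p|^{|Z|}$, so the resulting row is $2^{-w}$-biased.

In case (R2), keep the row if all such tests satisfy the inequality in (R2), and the number $j$ of neighbours of $v$ in $M$ is in the stated range. Replace it otherwise. Given $j$ and the edges from $v$ to vertices outside $M$, the neighbourhood of $v$ in $M$ is a uniformly random $j$-set. By Lemma~\ref{l:kraw}, the resulting row is again $2^{-w}$-biased.

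Thus Proposition~\ref{p:core} applies to $\Gamma'$. If the chosen event occurs, then $\Gamma'=\Gamma$, and Lemma~\ref{l:pattern}(c) finishes the proof.
\end{proof}

Let $q_j=(1-(1-2p)^j)/2$ be the probability that a vertex outside a given $j$-set has an odd number of neighbours in it. For $j\ge1$ we have $q_j\ge\bp$ and $q_j\ge\min\{\bp j,1\}/3$.

\begin{lemma}\label{l:expand}
For every $\alpha>0$ there is $\eta>0$ with the following property. Suppose that $n\bp/\log n\to\infty$, and fix a set $U$ of at least $\alpha n$ vertices. Then a.a.s.\ every nonempty $Z$ with $|Z|\le\eta n$ satisfies
\[
|\Odd(Z)\cap(U\setminus Z)|\ge0.9\,q_{|Z|}|U| .
\]
\end{lemma}

\begin{proof}
Take $\eta\le\alpha/20$ and let $|Z|=j$. The left side is binomial with mean at least $0.95q_j|U|$. By the Chernoff bound, the inequality fails with probability at most $\exp(-\alpha n\min\{\bp j,1\}/3000)$. The sets with $j\le1/\bp$ contribute at most $\sum_{j\ge1}(ne^{-\alpha n\bp/3000})^j=o(1)$. The others contribute at most $(e/\eta)^{\eta n}e^{-\alpha n/3000}$, which is $o(1)$ if $\eta$ is small enough.
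\end{proof}

\begin{prop}\label{p:lower}
For every $0<\eps<1$ there is $c_\eps>0$ such that if $n\bp/\log n\to\infty$, then a.a.s.
\[
\univ(\G(n,p))\ge k:=\big\lfloor\min\{c_\eps n\bp,\ (1-\eps)\sqrt{2n\log_23}\}\big\rfloor .
\]
\end{prop}

\begin{proof}
Put $\alpha=\eps/4$ and $L=\lceil40/\alpha\rceil$. Take $\eta$ from Lemma~\ref{l:expand}, and let $c_\eps=\min\{\alpha/2,\eta/L\}$. Put $w=Lk$ and $J=\lceil4k/L\rceil$. Then $2kJ\le\alpha n$ for large $n$.

Fix a set $U$ of $\lceil\alpha n\rceil$ vertices. For each $k$-set $K$, let $M=U\setminus K$, choose $2kJ$ vertices outside $U\cup K$ to form $S$, and let $R$ consist of the remaining vertices. We have $|R|\ge(1-3\eps/4)n$, $\binom k2\le(1-\eps)n\log_23$ and $w+\nu=o(n)$. Hence~\eqref{e:size} holds, and this is a frame.

Assume the conclusion of Lemma~\ref{l:expand}. If $Z$ is nonempty and $|Z|\le\eta n$, then $\Odd(Z)$ has at least $0.9\alpha n\bp>k$ elements in $U\setminus Z$. One of them lies in $M\setminus Z$, so $Z$ is not a test. Thus every test has $|Z|>\eta n\ge w/\bp$. It follows that $|1-2p|^{|Z|}\le e^{-2w}$, so (R1) holds for every $K$.

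Since $J/\log n\to\infty$, we have $n^k2^{-kJ/8}=o(1)$. By Lemmas~\ref{l:nullity} and~\ref{l:transfer}, a.a.s.\ all these frames are successful. Now apply Lemma~\ref{l:pattern}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
The upper bounds come from Proposition~\ref{p:upper}(a). The lower bound in (a) follows from Proposition~\ref{p:lower}, since $\eps$ is arbitrary.

For (b), let $C$ be a large constant and take
\[
k=\big\lfloor\sqrt{2n\log_23}-Cn^{1/4}\sqrt{\log n}\big\rfloor,\qquad
w=\big\lceil n^{3/4}/\sqrt{\log n}\,\big\rceil,\qquad J=\lceil4k^2/w\rceil .
\]
For each $k$-set $K$, let $M=\emptyset$ and divide the other vertices into $S$ and $R$, with $|S|=2kJ$. Both $n-|R|$ and $(w+\nu)\log n$ are $O(n^{3/4}\sqrt{\log n})$, with constants independent of $C$. So~\eqref{e:size} holds if $C$ is large. The event (R1) always occurs when $p=1/2$. As $J/\log n\to\infty$, we conclude as in the previous proof.
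\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
The lower bound is Proposition~\ref{p:lower} with $\eps=1/2$. For a fixed pair $Z$ of vertices, a.a.s.\ $|Z\cup\Odd(Z)|\le3n\bp$. The upper bound now follows from Proposition~\ref{p:upper}.
\end{proof}

\section{Sparse graphs}\label{s:sparse}

When $k$ is close to $np$, the event (R1) is out of reach and we use (R2). The first lemma will show that tests contain about half of the vertices.

\begin{lemma}\label{l:balanced}
There is an absolute constant $0<\beta\le\theta/10$ with the following property. If $p\le1/2$, $np\to\infty$ and $\eta>0$ is fixed, then a.a.s.\ every set $Z$ with $|Z|\ge\eta n$ and $\big||Z|-n/2\big|\ge\theta n/4$ satisfies $|\Odd(Z)|>\beta n$.
\end{lemma}

\begin{proof}
There are at most $2^{n+1}e^{-\theta^2n/8}$ such sets. Given $Z$, fix $Z_0\subseteq Z$ of size $\lceil n/\sqrt{np}\,\rceil$. Then $|Z_0|=o(n)$ and $p|Z_0|\to\infty$. Condition on all pairs except those between $Z_0$ and its complement. The events $y\in\Odd(Z)$, for $y\notin Z_0$, are then independent, and each has probability $1/2+o(1)$. Hence
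\[
\pr(|\Odd(Z)|\le\beta n)\le(e/\beta)^{\beta n}\,2^{-n+o(n)} .
\]
It suffices to choose $\beta$ with $\beta\log(e/\beta)<\theta^2/8$.
\end{proof}

The second lemma is needed when $K$ is the closed neighbourhood of a vertex.

\begin{lemma}\label{l:dominate}
Let $H$ be a graph on $K$, let $v\in K$, and let $E$ be a set of $|K|$ further vertices. There is a graph $H^+$ on $K\cup E$ in which $N(v)=K\setminus\{v\}$, and which has $H$ as a vertex-minor.
\end{lemma}

\begin{proof}
Let $A'$ be the adjacency matrix of $H-v$. By Lemma~\ref{l:pattern}(a), some $A'+I_D$ is invertible. Let $Y\subseteq K\setminus\{v\}$ solve $(A'+I_D)Y=\mathbf 1+N_H(v)$. Then every $z\in K\setminus(Y\cup\{v\})$ has an odd number of neighbours in $Y\cup\{v\}$.

Add $E$ to $H$ as follows. For each $y\in Y$, join a separate vertex $e_y\in E$ to $y$ and $v$. Leave the rest of $E$ isolated. Now pivot on the edges $ye_y$ in turn. The pivot on $ye_y$ toggles the pairs between $v$ and the current neighbours of $y$ other than $v$ and $e_y$, and then exchanges $y$ and $e_y$.

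At the end, each $y\in Y$ has neighbourhood $\{v,e_y\}$. Each $z\in K\setminus(Y\cup\{v\})$ is adjacent to $v$, by the choice of $Y$. If $e_y$ is adjacent to $v$, then a local complementation at $y$ removes that edge and changes nothing else. The resulting graph $H^+$ has $N(v)=K\setminus\{v\}$, and it is locally equivalent to a graph containing $H$ as an induced subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
By Proposition~\ref{p:upper}(b), only the lower bound needs proof. Put $d=np$ and $c=\sqrt\beta/16$. Fix disjoint vertex sets $V_1,V_2$ of size $\lfloor\beta n/2\rfloor$, and let $U=V\setminus(V_1\cup V_2)$. Then $|U|\ge0.98n$.

Consider a set $K$ whose size $k$ satisfies $d/2\le k\le2d$, an index $i\in\{1,2\}$, and a set $X\subseteq K$ with $|X|\le1$. For each such triple, fix a partition of $V_i\setminus K$ into $E$, $S$ and $R$, where
\[
|E|=k,\qquad K^+=(K\setminus X)\cup E,\qquad J=|K^+|,\qquad|S|=2J^2 .
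\]
Let $M=V\setminus(K\cup V_i)$ and $w=80k$. We have $|S|\le8k^2\le\beta n/8$, so $|R|\ge\beta n/4$. Also $\binom J2\le\beta n/32$ and $w+\nu=o(n)$. Hence $(K^+,M,R,S,w,J)$ is a frame.

For each $k$ there are at most $2(k+1)n^k$ triples, and the failure probability in Lemma~\ref{l:transfer} is at most $2^{-k^2/8}$. Since $d/\log n\to\infty$, a.a.s.\ every one of these frames that satisfies (R2) is successful. We assume this. We also assume the conclusions of Lemmas~\ref{l:nullity}, \ref{l:expand} and~\ref{l:balanced}, and that all degrees lie between $0.95d$ and $1.05d$. As $q_j\ge q_2=2p(1-p)$ for $j\ge2$, Lemma~\ref{l:expand} gives
\begin{equation}\label{e:two}
|\Odd(Z)\cap(U\setminus Z)|\ge1.7d\qquad\text{whenever }2\le|Z|\le\eta n .
\end{equation}

Now let $K$ be any set of size $k=\delta(G)+1\le1.1d$. Call a vertex \emph{trapped} if it has fewer than $d/10$ neighbours in $U\setminus K$. If $Z$ consisted of two trapped vertices, then $|\Odd(Z)\cap U|\le k+d/5$, contrary to~\eqref{e:two}. So there is at most one trapped vertex $v$. We choose $i$ and $X$ as follows.
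\begin{enumerate}[(i)]
\item If no vertex is trapped, take $i=1$ and $X=\emptyset$.
\item If $v\notin K$, take $X=\emptyset$ and choose $i$ with $v\notin V_i$.
\item If $v\in K$ has a neighbour $y\notin K$, take $X=\emptyset$ and choose $i$ with $y\notin V_i$.
\item Otherwise $K=N[v]$, since $k=\delta(G)+1$. Take $i=1$ and $X=\{v\}$.
\end{enumerate}
Recall that $U\setminus K\subseteq M$. In every case, each vertex of $K^+\cup R\cup S$ has a neighbour in $M$, and each vertex of $S$ has between $d/10$ and $2d$ neighbours in $M$. This gives the degree condition in (R2).

Let $Z$ be a test. It is not contained in $M$, because $T_M$ is admissible. It is not a single vertex outside $M$, because such a vertex has a neighbour in $M$. If $2\le|Z|\le\eta n$, then~\eqref{e:two} gives an element of $\Odd(Z)$ in $M\setminus Z$, which is impossible. Hence $|Z|>\eta n$. Moreover,
\[
|\Odd(Z)|\le|V\setminus M|+|D|\le\beta n/2+k+\nu\le\beta n .
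\]
By Lemma~\ref{l:balanced}, $\big||Z|-n/2\big|<\theta n/4$. Therefore
\[
\big||Z\cap M|-|M|/2\big|\le\theta n/4+|V\setminus M|/2\le\theta|M| .
\]
So (R2) holds, and the frame is successful.

In cases (i)--(iii) we have $K\subseteq K^+$, so every graph on $K$ is a vertex-minor of $G$. In case (iv), let $H$ be a graph on $K$, and take $H^+$ from Lemma~\ref{l:dominate}. Some admissible pattern $T$ on $M\cup R\cup S=V\setminus(K\cup E)$ satisfies $(G/T)[K^+]=H^+-v$. The vertex $v$ has no neighbour in $M\cup R\cup S$, so its neighbourhood in $G/T$ is still $K\setminus\{v\}$. Thus $G/T=H^+$, and $H$ is a vertex-minor of $G$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:kraw}]
Put $b=2^{2000}e$, $\theta=b^{-2}$, $m=|M|$ and $s=|Z|$. The expectation is the coefficient of $z^j$ in $(1-z)^s(1+z)^{m-s}$, divided by $\binom mj$. This polynomial equals
\[
(1-z^2)^{\min\{s,m-s\}}(1\pm z)^{|m-2s|}.
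\]
On the circle of radius $r=bj/m$, its modulus is at most $\exp(r^2m/2+2\theta mr)\le e^j$. By Cauchy's estimate and the inequality $\binom mj\ge(m/j)^j$, the expectation has absolute value at most $(e/b)^j=2^{-2000j}$.
\end{proof}

\providecommand{\eqn}[1]{\eqref{#1}}
\end{document}
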